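\documentclass[12pt]{article}
\usepackage[body={17.5cm,22cm}]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\p}{{\bf p}}
\newcommand{\ep}{\epsilon}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\T}{{\sf T}}
\newcommand{\wick}[1]{\,{:}#1{:}\,}

\title{\sc Renormalized Thermal Entropy\\ in Interacting Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cacciatori, Costa and Piazza found that the thermal entropy of a region is finite and extensive for a free scalar field, if the degrees of freedom of the region are chosen by Newton--Wigner localization. We prove that both properties hold for the $\phi^4$ theory in $2+1$ and $1+1$ dimensions, at any coupling in the symmetric phase. The entropy of a region is bounded uniformly in the UV cutoff, with no subtraction. For large regions it equals the volume times the thermodynamic entropy density of the interacting theory, up to a subextensive error that is also uniform in the cutoff. In $2+1$ dimensions this happens even though the density of Newton--Wigner particles diverges logarithmically, with a coefficient that we compute exactly. The reason is that a local nonlinear unitary transformation removes all but a finite density of these particles.
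\end{abstract}

\section{Introduction}

In thermodynamics one assigns an entropy to each portion of a body, and expects it to be proportional to the volume of that portion. Quantum field theory does not immediately support this practice. If a region $P$ is identified with the fields and momenta at the points of $P$, its von Neumann entropy contains a UV-divergent term proportional to the boundary \cite{bkls,sre}. At fixed volume this term overwhelms the thermal contribution when the cutoff is removed.

\subsection{Newton--Wigner Entropy of Free Fields}

Cacciatori, Costa and Piazza \cite{ccp} proposed to change the subsystem associated with $P$. They use the Newton--Wigner (NW) operators \cite{nw}, the Fourier transforms $a(x)$ of the usual annihilation operators, and assign to $P$ those with $x\in P$. For a free scalar in a thermal state they obtain a UV-finite entropy, which at large volume agrees with the thermodynamic one.

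The later results known to us also concern free fields. Ibnouhsein, Costa and Grinbaum \cite{icg} recover the NW description by coarse graining the standard one, and the two schemes are compared further in \cite{pp}. For free fields the entropy is the trace of a function of a truncated Wiener--Hopf operator, and such traces are known to have a finite boundary correction to the volume law \cite{sobolev}. With interactions there are perturbative calculations for the standard partition \cite{hertz} and for partitions of momentum space \cite{bmv}. We know of no earlier treatment of the NW entropy of an interacting field.

\subsection{Turning on the Interaction}

A free field does not thermalize, so a prescription meant for thermodynamics has to survive interactions. There is good reason to doubt that this one does. It works in \cite{ccp} because the free vacuum is a product state and the thermal state has finitely many particles per unit volume. An interacting state contains virtual particles at every scale. In $1+1$ dimensions their density is finite: Glimm and Jaffe \cite{gj} used localized number operators to show that the vacuum is locally in Fock space. In $2+1$ dimensions one has to leave Fock space \cite{glimm}, and the interacting measure is singular with respect to the free one \cite{bg}. The usual thermal area law \cite{wvhc} does not help, since its constant is the interaction energy across the boundary, which is not bounded as the cutoff is removed.

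We show that the prescription works nevertheless. At short distances the virtual particles come in coherent groups of four, and the groups lying inside $P$ can be removed by a unitary operator acting on $P$. Only those cut by the boundary are left, and they carry finite entropy. The idea of such a dressing is due to Glimm \cite{glimm}, and the use of localized orthonormal modes in $\phi^4_3$ to Battle and Federbush \cite{bf}. The dressing built here is unitary and is confined to the region. We control it by the skeleton inequalities of Brydges, Fr\"ohlich and Sokal \cite{bfs1,bfs2}, without assuming that the coupling is small.

\section{Outline of the Calculation and Main Results}\label{outline}

We work in $2+1$ dimensions and leave the simpler $1+1$ dimensional case to section \ref{oned}. Units are chosen so that the temperature is $1$. Space is a torus $\Sigma$ with integer sides $\ell_1,\ell_2$, and $\Lambda$ is the Euclidean torus $1\times\ell_1\times\ell_2$, with points $z=(t,x)$ and momenta $p=(p_0,\p)$. The cutoff is a lattice whose spacing $\ep$ is a sufficiently high power of $1/2$. Each site of $\Sigma$ is identified with a square cell. Integrals of lattice functions are sums multiplied by the appropriate power of $\ep$.

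With canonical fields $\varphi,\pi$ on $\Sigma$, the transfer operator and the thermal state are
\begin{equation}\label{transfer}
\T=e^{-\frac\ep4\int\pi^2}\,
e^{-\ep\int[\frac12(\nabla\varphi)^2+\frac12m_0^2\varphi^2+\frac\lambda{4!}\varphi^4]}\,
e^{-\frac\ep4\int\pi^2},\qquad
\rho=\frac{\T^{1/\ep}}{\Tr\T^{1/\ep}} .
\end{equation}
The corresponding path integral is the usual nearest-neighbour $\phi^4$ measure on $\Lambda$. Fix $\lambda>0$, $m>0$ and $\mu\in\mathbb R$, and let $C$ be the kernel of $(-\Delta+m^2)^{-1}$ on $\ep\mathbb Z^3$. The bare mass contains the standard counterterms,
\begin{equation}\label{counter}
m_0^2=m^2+\mu-\frac\lambda2C(0)+\frac{\lambda^2}6\int C^3 .
\end{equation}
Put $G(z)=\bra\phi(z')\phi(z'+z)\ket$. In analogy with \cite{bd}, we say that the theory is in the \emph{symmetric phase} if its susceptibility is bounded:
\begin{equation}\label{chi}
\chi\equiv\int_\Lambda G\le M\qquad\text{for all }\ep,\ell_1,\ell_2 .
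\end{equation}
We shall check that, for every $\lambda$, this holds on a nonempty half-line of values of $\mu$.

Write $\hat p_j=(2/\ep)\sin(\ep p_j/2)$ and define functions $w,E,\omega,\Omega$ of $\p$ by
\begin{equation}
w=\sqrt{m^2+\hat\p^2}=\frac2\ep\sinh\frac{\ep E}2,\qquad
\omega=\frac2\ep\tanh\frac{\ep E}2,\qquad \Omega=\frac{\sinh\ep E}\ep .
\end{equation}
All four tend to $\sqrt{m^2+\p^2}$ as $\ep\to0$. The NW operators are
\begin{equation}
a=\frac1{\sqrt2}\big(\omega^{1/2}\varphi+i\omega^{-1/2}\pi\big),\qquad q=a+a^\dagger=\sqrt{2\omega}\,\varphi ,
\end{equation}
and $a(x)$ annihilates the vacuum of the free transfer operator of mass $m$. Let $P$ be a set of cells, $|P|$ its volume and $R=\Sigma\setminus P$. The $a(x)$ with $x$ in $P$ and in $R$ generate two tensor factors of the Hilbert space. We denote by $S(P)$ the von Neumann entropy of ${\rm Tr}_R\,\rho$. The thermodynamic entropy density $s=-\Tr(\rho\ln\rho)/|\Sigma|$ makes no reference to localization.

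\medskip\noindent{\bf Theorem.} {\it In the symmetric phase there is a constant $K$, depending only on $\lambda,m,\mu,M$, such that the following hold for all small $\ep$.

\smallskip\noindent
{\rm(a)} For every torus and every region $P$,
\begin{equation}\label{A}
S(P)\le K\int_P d^2x\;\ln^3\Big(2+\frac1{{\rm dist}(x,R)}\Big),
\end{equation}
where the integral is an ordinary Lebesgue integral.

\smallskip\noindent
{\rm(b)} One has $K^{-1}\le s\le K$. If $\ell_1=\ell_2=\ell\ge2$, then for every lattice rectangle $P$
\begin{equation}\label{B}
0\le S(P)-s\,|P|\le K\,\ell\ln\ell .
\end{equation}
{\rm(c)} The density of NW particles satisfies
\begin{equation}\label{Cc}
\Big|\bra a^\dagger(x)a(x)\ket-\frac{\lambda^2}{1536\,\pi^3}\ln\frac1\ep\Big|\le K .
\end{equation}}

For a disc or a polygon the right side of \eqref{A} stays bounded as $\ep\to0$. By \eqref{B}, $S(P)/(s|P|)\to1$ uniformly in the cutoff whenever $|P|\gg\ell\ln\ell$, so $P$ may be a vanishing fraction of the whole system. These are the two conclusions of \cite{ccp}, now with interactions. Part (c) shows that they cannot be obtained by counting particles.

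The mechanism is the following. Expand $a$ in Haar wavelets. There are about $k^2$ wavelets of size $1/k$ per unit volume, and each has occupation number of order $\lambda^2/k^2$. Every dyadic scale therefore contributes equally, which is \eqref{Cc}. After dressing, the occupation drops to $O(k^{-2-c})$ with $c>0$, except for the fraction $O(k^{-1/2})$ of wavelets closest to the boundary. The sum of the one-mode entropies then converges, giving \eqref{A}. For \eqref{B} we must bound the mutual information between a strip and its complement. We do this with the transfer operator in a spatial direction, whose partition function is controlled by \eqref{A} itself.

Below, $X\lesssim Y$ and $X=O(Y)$ involve constants that depend only on $\lambda,m,\mu,M$. The same holds for the constants $K,c>0$, which may change from line to line. We write $\bra p\ket=1+|p|$.

\section{Formalism and Correlation Inequalities}

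We use the following known properties of the lattice measure, valid for any real $m_0^2$. The moments of $\phi$ are nonnegative and decrease with $m_0^2$ (Griffiths inequalities, see \cite{gjbook}). They obey the Gaussian inequality $\bra\phi(z_1)\cdots\phi(z_{2n})\ket\le\sum_{\rm pairings}\prod G$ \cite{newman}. The infrared bound $0\le\hat G(p)\le1/\hat p^2$ holds for $p\neq0$ \cite{fss}. Finally, with $G_j(z)=G(z-z_j)$, the connected four point function obeys the skeleton inequalities \cite{bfs1,bfs2}
\begin{equation}\label{skel}
0\le u_4(z_1,\dots,z_4)+\lambda\int G_1G_2G_3G_4
\le\frac{\lambda^2}2\Big[\iint(G_1G_2)(z)\,G(z-z')^2\,(G_3G_4)(z')+2\text{ perms.}\Big].
\end{equation}

\subsection{The two point function}\label{twopt}

We first determine the short distance behaviour of $G$, adapting the Schwinger--Dyson argument of \cite{bfs2} to the hypothesis \eqref{chi}. Up to eq.~\eqref{mu}, constants do not depend on $\mu$.

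By \eqref{chi} and the infrared bound, $\hat G\lesssim\bra p\ket^{-2}$. The Hausdorff--Young inequality then gives $\|G\|_r\lesssim1$ for each $1\le r<3$. By the spectral decomposition of $\T$, the spatial Fourier transform $G(t,\p)$ is a positive combination of functions $\cosh\kappa(t-\frac12)$ for $0\le t\le1$. It is thus nonnegative and decreasing up to the half period, so that
\begin{equation}\label{slice}
0\le G(t,\p)\lesssim\min\big(\bra\p\ket^{-1},\,|t|^{-1}\bra\p\ket^{-2}\big).
\end{equation}
The same holds with any coordinate $z_j$ in place of $t$, where $|z_j|$ is the distance on the circle. Hausdorff--Young in the other two coordinates shows that the integral of $G^3$ at fixed $z_j\ne0$ is $O(\min(|z_j|^{-1},|z_j|^{-3}))$. Since $1-\cos pz\le\sum_j\min(2,|p||z_j|)$,
\begin{equation}\label{sunset}
|\widehat{G^3}(p)-\widehat{G^3}(0)|\lesssim\ln(2+|p|).
\end{equation}

Integration by parts in the path integral, followed by \eqref{skel}, gives
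\begin{gather}
(-\Delta+m^2)G=\delta-F,\qquad F=\sigma*G+{\cal R},\qquad
\sigma=m_1^2\,\delta-\frac{\lambda^2}6G^3,\label{SD}\\
m_1^2=m_0^2-m^2+\frac\lambda2G(0),\qquad
0\le{\cal R}\le\frac{\lambda^3}4\,\psi*G,\qquad \psi=G\cdot(G^2*G^2).\nonumber
\end{gather}
Young's inequality gives $\|\psi\|_1\le\|G\|_{5/2}^5\lesssim1$, hence $\|{\cal R}\|_1\lesssim\chi$ and $\|{\cal R}\|_2\lesssim1$. Put $y=|\hat\sigma(0)|$. The function $\hat F=1-(\hat p^2+m^2)\hat G$ is bounded, so by \eqref{sunset}
\[
|\hat\sigma\hat G|\lesssim\min\Big(1,\frac{y+\ln(2+|p|)}{\bra p\ket^{2}}\Big),\qquad \|F\|_2\lesssim1+y^{3/4}.
\]
Let a subscript $\Lambda$ denote periodization. Then $G-C_\Lambda=-C_\Lambda*F$, and $\|G-C_\Lambda\|_\infty\lesssim1+y^{3/4}$. On the period cell centred at the origin $0\le C_\Lambda-C\lesssim1$, so
\begin{equation}\label{cube}
|G^3-(C^3)_\Lambda|\lesssim(1+y^{3/4})(G^2+C_\Lambda^2).
\end{equation}
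We can now evaluate $\hat\sigma(0)$ in two ways, from \eqref{SD} at $p=0$ and from \eqref{counter}:
\begin{equation}\label{mu}
\hat\sigma(0)=\chi^{-1}+O(1),\qquad \hat\sigma(0)=\mu+O(1+y^{3/4}).
\end{equation}

This shows that the symmetric phase is not empty. On each lattice $\chi$ decreases continuously from $\infty$ to $0$ as $\mu$ increases. By \eqref{mu} with $M=1$, the value of $\mu$ at which $\chi=1$ is bounded in terms of $\lambda$ and $m$ alone. Above that bound, \eqref{chi} holds with $M=1$.

For fixed $\mu$, the second relation in \eqref{mu} gives $y\lesssim1$, and so
\begin{equation}\label{GC}
\|G-C_\Lambda\|_1+\|G-C_\Lambda\|_\infty\lesssim1,\qquad G(z)\lesssim[z]^{-1},
\end{equation}
where $[z]=\min(1,\ep+{\rm dist}_\Lambda(z,0))$. We also need the leading singularity of $F$. On the infinite lattice put
\[
\sigma_0=m_1^2\,\delta-\frac{\lambda^2}6C^3,\qquad
F_0=\sigma_0*C=\hat\sigma_0(0)\,C-\frac{\lambda^2}6\int dz'\,C(z')^3\,[C(\cdot-z')-C].
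\]
By \eqref{cube}, $\hat\sigma_0(0)=O(1)$. The standard bounds $|\nabla^nC|\lesssim(|z|+\ep)^{-1-n}e^{-c|z|}$, $n=0,1$, then give $|F_0|\lesssim(|z|+\ep)^{-3/2}e^{-c|z|}$. Moreover
\[
F-(F_0)_\Lambda=(\sigma-(\sigma_0)_\Lambda)*C_\Lambda-(\sigma*C_\Lambda)*F+{\cal R}.
\]
The middle term is bounded, as a convolution of two functions of bounded $L^2$ norm. Each of the other two is dominated by a convolution of functions of bounded $L^1$ norm that are $O([z]^{-2})$ and $O([z]^{-1})$, and so is $O(\ln(2/[z]))$. Regarding $F$ as a periodic function on $\ep\mathbb Z^3$, we conclude that
\begin{equation}\label{FF0}
|F-F_0|\lesssim(|z|+\ep)^{-1/2}\quad(|z|\le\tfrac12),\qquad
\int_Q dx\,|F-F_0|(t,x)\lesssim1
\end{equation}
for all $t$ and all unit squares $Q$.

\subsection{Occupation numbers}

Place the Euclidean field at the times $\ep(\mathbb Z+\frac12)$, and write $\phi_\pm=\phi(\pm\ep/2,\cdot)$. The kinetic factors in \eqref{transfer} are heat kernels. Hence, in the state $\rho$, the operator $\varphi$ has the distribution of $\frac12(\phi_++\phi_-)+\xi$, where $\xi$ is an independent white noise of covariance $\ep/4$. An insertion of $\pi^2$ differentiates the heat kernel twice. At momentum $\p$ this gives
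\[
\bra\varphi\varphi\ket=\frac{G(0,\p)+G(\ep,\p)}2+\frac\ep4,\qquad
\bra\pi\pi\ket=\frac1\ep-\frac{2}{\ep^2}\big(G(0,\p)-G(\ep,\p)\big)=w^2G(0,\p)+F(0,\p),
\]
where the last step is \eqref{SD} at $t=0$. The occupation number $n(\p)$ is given by $2n+1=\omega\bra\varphi\varphi\ket+\bra\pi\pi\ket/\omega$, that is,
\begin{equation}\label{n1}
2n(\p)+1=2\Omega\,G(0,\p)+\ep\coth(\ep E)\,F(0,\p)\lesssim1 .
\end{equation}
For the bound we used \eqref{slice}, $\sum_{p_0}|\hat\sigma\hat G|\lesssim1$ and $\int dx\,{\cal R}(0,x)\lesssim\|\psi\|_1\sup_tG(t,{\bf 0})$. Substituting $G=C_\Lambda-C*F$ and $C(t,\p)=e^{-E|t|}/2\Omega$, we get
\begin{equation}\label{n2}
n(\p)=\frac1{e^E-1}+{\cal N}[F],\qquad
{\cal N}[F]=\frac\ep2\coth(\ep E)F(0,\p)-\frac12\int_{\ep\mathbb Z}dt\,e^{-E|t|}F(t,\p).
\end{equation}
A geometric sum gives $\int dt'\,e^{-E|t'|-E|t'-t|}=(\ep\coth\ep E+|t|)e^{-E|t|}$. Thus $\cal N$ maps the translate of $C$ by a time $t$ to $-\frac12|t|C(t,\p)$. The mass term drops out of ${\cal N}[F_0]$, which is the operator with kernel
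\begin{equation}\label{NF0}
{\cal N}[F_0](x)=\frac{\lambda^2}6\int_{t>0}dt\;t\int dx'\,C(t,x-x')\,C(t,x')^3 .
\end{equation}

We now pass to the orthonormal Haar basis $e_i$. Each dyadic square of side $1/k_i$, $2\ep\le1/k_i\le1$, carries three wavelets of mean zero with values $\pm k_i$. The basis is completed by the indicators of the unit squares, for which $k_i=1$. Let $x_i$ be the centre of the square of $e_i$, $z_i=(0,x_i)$, $a_i=\int e_ia$, $q_i=\int e_iq$ and $n_i=\bra a_i^\dagger a_i\ket$. On the infinite lattice define, for each triple $J=(j_1,j_2,j_3)$,
\begin{equation}\label{amp}
h_i(t,\cdot)=(2\Omega)^{-1/2}e^{-E|t|}e_i,\qquad
g_{iJ}=\lambda\int_{t>0}dz\;h_ih_{j_1}h_{j_2}h_{j_3},
\end{equation}
with $t\in\ep(\mathbb Z+\frac12)$. The amplitude $g$ is symmetric in its four indices. It is concentrated on modes that are close in both position and scale. In terms of
\[
D(i,j)=\frac{k_i}{k_j}+\frac{k_j}{k_i}+\min(k_i,k_j)\,|x_i-x_j|,
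\]
we show in the Appendix that
\begin{equation}\label{gsum}
|h_i(z)|\lesssim\frac{k_i^{1/2}\,e^{-c|z-z_i|}}{(1+k_i|z-z_i|)^{5/2}},\qquad
\sum_JD(i,j_1)^{1/4}\,g_{iJ}^2\lesssim k_i^{-2}.
\end{equation}

By completeness, $\sum_jh_j(z)h_j(z')=C(t+t',x-x')$ for $t,t'>0$. There are exactly $u/\ep$ pairs of positive lattice times with $t+t'=u$. Comparing with \eqref{NF0}, we find $(e_i,{\cal N}[F_0]e_i)=\frac16\sum_Jg_{iJ}^2$. The thermal term in \eqref{n2} contributes $O(k_i^{-4})$ to $n_i$, because a wavelet has $|\hat e_i(\p)|\lesssim|\p|k_i^{-2}$. By \eqref{FF0} and eq.~\eqref{AB} of the Appendix, $F-F_0$ contributes $O(k_i^{-5/2})$. Therefore
\begin{equation}\label{ni}
n_i=\frac16\sum_Jg_{iJ}^2+O(k_i^{-5/2})\lesssim k_i^{-2}.
\end{equation}

The errors in \eqref{ni} are summable over the modes of a unit square. The particle density is thus ${\cal N}[F_0](0)+O(1)=\frac{\lambda^2}6\int_{t>0}dz\,t\,C^4+O(1)$. For $\ep\le|z|\le1$ the lattice Green function is $C=(4\pi|z|)^{-1}+O(1+\ep^2|z|^{-3})$, so the last integral is $\pi(4\pi)^{-4}\ln(1/\ep)+O(1)$. This proves \eqref{Cc}.

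\subsection{Higher correlators}

Let $\theta>0$ be a small number. We write $k^{\alpha+}$ for $k^{\alpha+n\theta}$, where $n$ is a numerical constant. Finitely many such constants occur, and we fix $\theta$ so that always $n\theta<1/8$. Consider wavelets, not necessarily distinct, with $D(i,j)\le k^\theta$ for each pair, where $k$ is the smallest of their scales and is large. Let $\bra\cdot\ket_0$ and the colons denote expectation and Wick ordering in the Fock vacuum, in which the $q_j$ are independent standard Gaussians. With $q_J=q_{j_1}q_{j_2}q_{j_3}$, we claim that
\begin{align}
\bra q_i^{2n}\ket&\le K_n\qquad\text{for every }n,\label{mom}\\
\bra\wick{q_iq_J}\ket&=-2g_{iJ}+O(k^{-5/4+}),\label{four}\\
\bra\wick{q_J}\wick{q_{J'}}\ket&=\bra\wick{q_J}\wick{q_{J'}}\ket_0+O(k^{-1/2+}).\label{six}
\end{align}

Up to an independent Gaussian of variance at most $1$, $q_i$ is the Euclidean field smeared with $f_i=\frac12(\delta_{\ep/2}+\delta_{-\ep/2})(t)\,(\sqrt{2\omega}\,e_i)(x)$. Since $\Omega=\omega\cosh^2(\ep E/2)$, we have $C_\Lambda*f_i=(h_i)_\Lambda$. Put $H_i=G*|f_i|$. The Appendix gives
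\begin{equation}\label{fH}
\|f_i\|_1\lesssim k_i^{-1/2},\qquad\|H_i\|_\infty\lesssim k_i^{1/2}.
\end{equation}
Thus $\int|f_i|H_i\lesssim1$, and the Gaussian inequality yields \eqref{mom}.

The left side of \eqref{four} is the smeared $u_4$ plus three products of two factors of the form
\[
\bra\wick{q_iq_j}\ket=\int f_i\,(G-C_\Lambda)*f_j+2\big(e_i,(e^E-1)^{-1}e_j\big)=O(k^{-1}),
\]
where we used \eqref{GC} and \eqref{fH}. To $u_4$ we apply \eqref{skel}. Interpolation between $\|H_i\|_{8/3}\le\|G\|_{8/3}\|f_i\|_1$ and \eqref{fH} gives $\|H_i\|_{16/5}\lesssim k_i^{-1/3}$. By Young's inequality, the right side of \eqref{skel} smeared with the $|f_j|$ is at most a constant times $\|G^2\|_{4/3}\prod\|H_j\|_{16/5}\lesssim k^{-4/3}$. There remains $-\lambda\int_\Lambda\prod G*f_j$. Identify $\Lambda$ with the period cell centred at $z_i$, and extend $G*f_j$ by zero. By \eqref{GC}, \eqref{gsum} and \eqref{fH},
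\[
\|G*f_j-h_j\|_4\lesssim k_j^{-1/2},\qquad\|h_j\|_4\lesssim k_j^{-1/4}.
\]
Replacing each $G*f_j$ by $h_j$ therefore costs $O(k^{-5/4})$. Both signs of $t$ contribute, and we obtain \eqref{four}.

Finally, by \eqref{ni} the at most six modes in \eqref{six} are all empty with probability $1-O(k^{-2})$. Their state is therefore within $O(k^{-1})$ of the vacuum in trace norm. The same holds, in total variation, for the joint distribution of the $q_j$. The Schwarz inequality and \eqref{mom} give \eqref{six}.

\subsection{The dressing}\label{dress}

Fix a dyadic square $Q$ of side at most $1$, and a large constant $k_*$. We say that a quadruple of wavelets supported in $Q$ is \emph{kept} if its smallest scale $k$ is at least $k_*$ and $D\le k^\theta$ for each pair in it. A mode $i$ belongs to $O(k_i^{0+})$ kept quadruples, and each has $|g_{iJ}|\lesssim k_i^{-1}$. With $\sum^*$ the sum over kept quadruples, put
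\begin{equation}
v_i(q)=\frac16\sum\nolimits_J^*g_{iJ}\wick{q_J},\qquad
\delta_i=\bra(a_i+v_i)^\dagger(a_i+v_i)\ket .
\end{equation}
We represent the Hilbert space of $Q$ as $L^2$ of the standard Gaussian measure in the variables $q$, so that $a_i=\partial_i$ and $a_i^\dagger=q_i-\partial_i$. Then
\begin{equation}\label{cross}
a_i^\dagger v_i+v_ia_i=q_iv_i-(\partial_iv_i)=\frac16\sum\nolimits_J^*g_{iJ}\wick{q_iq_J}.
\end{equation}
The three terms of $\delta_i$ are given by \eqref{ni}, \eqref{four} and \eqref{six}, and the kept amplitudes cancel:
\begin{equation}\label{cancel}
\delta_i=\frac16\sum_Jg_{iJ}^2-\frac13\sum\nolimits_J^*g_{iJ}^2+\frac16\sum\nolimits_J^*g_{iJ}^2+O(k_i^{-9/4+})
=\frac16\sum_{J\ \rm not\ kept}g_{iJ}^2+O(k_i^{-9/4+}).
\end{equation}
Call $i$ \emph{interior} if ${\rm dist}(x_i,\partial Q)\ge k_i^{-1/2}$. Suppose that $i$ is interior and that $D(i,j)\le k_i^{\theta/4}$ for all $j$ in $J$. Then $k_j\ge k_i^{1-\theta/4}$, $|x_j-x_i|\le k_i^{-1+\theta/2}$ and $D(j,j')\le4k_i^{\theta/2}$, so the quadruple is kept once $k_i$ is large. Hence \eqref{gsum} gives
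\begin{equation}\label{delta}
\delta_i\lesssim k_i^{-2}\quad\text{for all wavelets},\qquad
\delta_i\lesssim k_i^{-2-\theta/16}\quad\text{for interior ones}.
\end{equation}
Only the second constant depends on $k_*$.

The operators $a_i+v_i$ do not obey the canonical commutation relations, so we now construct nearby ones that do. Let $\zeta_j$ be a smooth function with $\zeta_j(u)=u$ for $|u|\le k_j^\theta$, $|\zeta_j|\le2k_j^\theta$ and $|\zeta_j'|+|\zeta_j''|\lesssim1$. Let $b_i$ be obtained from $\frac12v_i$ by replacing each $q_j$ with $\zeta_j(q_j)$. Then $b_i$ depends only on modes that share a kept quadruple with $i$. Together with its first two derivatives, it is $O(k_i^{-1+})$ uniformly in $q$. For large $k_*$ the absolute row and column sums of the Jacobian matrix $b'$ are below $\frac12$. Thus $q\mapsto q+b(q)$ is a diffeomorphism, and
\begin{equation}
(U^\dagger\Psi)(q)=e^{-\Theta(q)}\,\Psi(q+b(q)),\qquad
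2\Theta=q\cdot b+\tfrac12|b|^2-\ln\det(1+b'),
\end{equation}
defines a unitary operator on the Hilbert space of $Q$. By the chain rule, the dressed operators $\tilde a_i=U^\dagger a_iU$ satisfy
\begin{equation}\label{chain}
\tilde a_i+\sum_j(\partial_ib_j)\,\tilde a_j=a_i+\partial_i\Theta,
\end{equation}
where
\[
2\partial_i\Theta=\partial_i(q\cdot b-{\rm div}\,b)+b\cdot\partial_ib+{\rm tr}\big[b'(1+b')^{-1}\partial_ib'\big].
\]
The last two terms are $O(k_i^{-2+})$. For the trace, note that $\partial_ib'$ has $O(k_i^{0+})$ nonzero entries, and that the rows of $b'$ which they meet have norm $O(k_i^{-1+})$. By \eqref{cross} and the symmetry of $g$, the first term equals $2v_i$ unless $|q_j|\ge k_j^\theta$ for some $j$ in a kept quadruple containing $i$. By \eqref{mom}, this event has probability smaller than any inverse power of $k_i$, while the first term and $v_i$ have bounded fourth moments. So $\bra(\partial_i\Theta-v_i)^2\ket^{1/2}\lesssim k_i^{-2+}$.

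Let $\tilde n_i=\bra\tilde a_i^\dagger\tilde a_i\ket$, and let $Y$ be the maximum of $k_i\tilde n_i^{1/2}$ over the finitely many wavelets in $Q$. It is finite, because $1+b'$ has a bounded inverse. For $k_i<k_*$ we have $\tilde a_i=a_i$. For $k_i\ge k_*$, eq.~\eqref{chain} gives
\[
\tilde n_i^{1/2}\le\delta_i^{1/2}+Kk_i^{-2+}(1+Y),
\]
with $K$ independent of $k_*$. Therefore $Y\le K+Kk_*^{-1/2}(1+Y)$, and we can fix $k_*$ so that $Y\lesssim1$. Inserting this bound back, we arrive at the central estimate
\begin{equation}\label{dressed}
\tilde n_i\lesssim k_i^{-2}\quad\text{for all wavelets},\qquad
\tilde n_i\lesssim k_i^{-2-\theta/16}\quad\text{for interior ones}.
\end{equation}

\section{Evaluations of the Entropy}

\subsection{Arbitrary regions}

An oscillator with mean occupation $n$ has entropy at most $\eta(n)=(1+n)\ln(1+n)-n\ln n$. Let $Q$ be a dyadic square of side $1/k_Q$. Its modes are the wavelets it contains and its normalized indicator $e_Q$, which $U$ leaves alone. The function $e_Q$ overlaps $O(1)$ Haar functions at each scale $k\le k_Q$, with coefficients at most $k/k_Q$. By \eqref{ni} and the triangle inequality, its occupation is $O(k_Q^{-2}\ln^2(2k_Q))$.

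At each scale $k\ge k_Q$ there are at most $3(k/k_Q)^2$ wavelets in $Q$. The fraction of them that are not interior is $O(\min(1,k_Qk^{-1/2}))$. Since $U$ does not change the entropy, subadditivity and \eqref{dressed} give
\begin{equation}\label{square}
S(Q)\lesssim\frac{\ln^3(2k_Q)}{k_Q^2}+\frac1{k_Q^2}\sum_{k\ge k_Q}\ln(2k)\Big[k^{-\theta/16}+\min(1,k_Qk^{-1/2})\Big]
\lesssim|Q|\ln^3(2k_Q),
\end{equation}
where $k$ runs over powers of $2$. Now partition $P$ into maximal dyadic squares of side at most $1$. If such a square has $k_Q>1$, its parent meets $R$, so ${\rm dist}(x,R)\le3/k_Q$ on $Q$. Adding the bounds \eqref{square} proves \eqref{A}.

\subsection{The whole space}

For $P=\Sigma$, eq.~\eqref{A} says that $s\lesssim1$. For the lower bound, view $\rho^{1/2}$ as a pure state of two copies of the system. Measuring $\varphi$ in both gives the joint distribution of $\varphi$ at the Euclidean times $0$ and $\frac12$. By Holevo's bound, their classical mutual information is at most $S(\Sigma)$. Let $X,X'\in\mathbb R^{|\Sigma|}$ be the averages of these two fields over the unit squares.

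Let $\gamma(t)$ be the correlation in time of the average of $\phi$ over one unit square. By \eqref{slice}, $\gamma(0)\lesssim1$. We have $G\ge0$ everywhere and $G\ge C-K\ge1$ near the origin, so $\gamma(t_0)\ge c$ for a small fixed $t_0>0$. As a positive combination of exponentials, $\gamma$ is log-convex, and therefore its minimum $\gamma(\frac12)$ is at least $c$. Hence $\bra X\cdot X'\ket\ge c|\Sigma|$.

The Gaussian inequality and \eqref{slice} give $\bra e^{u\cdot X}\ket\le e^{K|u|^2}$ for all $u$. If $X,X'$ were independent, we would have $\bra e^{\alpha X\cdot X'}\ket\le\bra e^{K\alpha^2|X|^2}\ket\le e^{K'\alpha^2|\Sigma|}$ for small $\alpha$; the last step follows by averaging the previous bound over a Gaussian $u$. The variational formula for relative entropy now gives $S(\Sigma)\ge(c\alpha-K'\alpha^2)|\Sigma|$. A small fixed $\alpha$ yields $s\ge c$.

\subsection{Large volume limit}

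\subsubsection{Reduction to strips}

Put $\Delta(P)=S(P)-s|P|$, and order the cells of $\Sigma$. By strong subadditivity \cite{lr}, $S(P)$ is at least the sum over $x\in P$ of the entropy of $x$ conditioned on all earlier cells of $\Sigma$. Averaging over the translates of $P$ gives $\Delta(P)\ge0$ for every $P$.

A rectangle is the intersection of a vertical strip $V$ and a horizontal strip $V'$, both winding around the torus. Strong subadditivity and $\Delta(V\cup V')\ge0$ give $\Delta(V\cap V')\le\Delta(V)+\Delta(V')$. If $W$ is the complement of $V$, then $\Delta(V)\le\Delta(V)+\Delta(W)=I(V:W)$, the mutual information. To obtain \eqref{B} it is therefore enough to show that
\begin{equation}\label{goal}
I(V:W)\lesssim\ell\ln\ell .
\end{equation}

\subsubsection{Separated strips in the standard scheme}

Let $V_1,V_2$ be vertical strips of widths $L_1,L_2\ge1$, separated on the two sides by gaps $r_1,r_2\ge1$. Let $I_{\rm st}$ be the mutual information of the subsystems generated by $\varphi$ and $\pi$ in these strips. We claim that
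\begin{equation}\label{Ist}
I_{\rm st}(V_1:V_2)\lesssim\ell .
\end{equation}
The argument is in the spirit of the nuclearity bounds of \cite{hs}, and uses the maximal correlation inequality of Beigi \cite{beigi}. For a faithful state $\tau$, put $\|O\|_\tau=\|\tau^{1/4}O\tau^{1/4}\|_2$, where $\|\cdot\|_2$ is now the Hilbert--Schmidt norm. In any bipartite state with marginals $\tau,\tau'$,
\begin{equation}\label{maxcor}
|\bra O\otimes O'\ket|\le\|O\|_\tau\|O'\|_{\tau'} .
\end{equation}
We need this for finite matrices in the eigenbases of $\tau$ and $\tau'$. It follows from the three lines theorem applied to $\bra\tau^uO\tau^{-u}\otimes\tau'^{-u}O'\tau'^u\ket$, since on ${\rm Re}\,u=\pm\frac14$ the bound is the Schwarz inequality.

Let $\T_1$ be the transfer operator in the $x_1$ direction, normalized so that $\|\T_1\|=1$. The function $Z(L)=\Tr\T_1^{L/\ep}$ is decreasing and at least $1$. The lattice action treats all directions alike, so $\T_1$ is a multiple of the operator \eqref{transfer} for the spatial torus $1\times\ell$. The thermal state of that torus has largest eigenvalue $1/Z(1)$. Its entropy is thus at least $\ln Z(1)$, and \eqref{A} gives
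\begin{equation}\label{Z1}
\ln Z(1)\lesssim\ell .
\end{equation}

Cut the path integral at the midpoints of the bonds leaving the strips. The integral over $V_j$, with an operator $O$ inserted at time $0$, is the kernel of an operator $\Xi_j(O)$ on the space where $\T_1$ acts. Gluing the pieces,
\begin{equation}\label{glue}
\bra O_1\otimes O_2\ket=Z(\ell)^{-1}\,\Tr\big[\Xi_1(O_1)\,\T_1^{r_1/\ep}\,\Xi_2(O_2)\,\T_1^{r_2/\ep}\big].
\end{equation}
Gluing instead $V_j$ to its mirror image gives $\|\Xi_j(O)\|_2^2=Z(2L_j)\bra O\otimes\bar O\ket$. Here the expectation is in the thermal state of the torus $2L_j\times\ell$, and $\bar O$ is the reflected complex conjugate of $O$. Let $\tau_j$ be the marginal of that state on $V_j$. It is faithful and real, and the other marginal is its mirror image. By \eqref{maxcor},
\[
\|\Xi_j(O)\|_2^2\le Z(2L_j)\,\|O\|_{\tau_j}^2 .
\]
As a bilinear form in $\Xi_1(O_1)$ and $\Xi_2(O_2)$, the trace in \eqref{glue} has squared Hilbert--Schmidt norm $Z(2r_1)Z(2r_2)$. Let $O_j$ run over the operators $\tau_j^{-1/4}|\alpha\ket\bra\beta|\tau_j^{-1/4}$ built from the eigenvectors of $\tau_j$, which are orthonormal for $\|\cdot\|_{\tau_j}$. Then
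\[
\sum_{O_1,O_2}|\bra O_1\otimes O_2\ket|^2\le Z(2L_1)Z(2L_2)Z(2r_1)Z(2r_2)\le Z(1)^4 .
\]
The logarithm of the left side is the sandwiched R\'enyi divergence of order $2$ between the state of the two strips and $\tau_1\otimes\tau_2$. It dominates the relative entropy \cite{renyi}, which in turn dominates $I_{\rm st}$. With \eqref{Z1}, this proves \eqref{Ist}.

\subsubsection{Back to Newton--Wigner strips}

Let $r=\lceil K_0\ln\ell\rceil$, with $K_0$ a large constant. We shall use the fact that discarding a subsystem lowers a mutual information by at most twice the entropy of that subsystem. If $V$ or $W$ is narrower than $2r+5$, then \eqref{goal} follows at once from \eqref{A}. Otherwise, remove a layer of width between $r+1$ and $r+2$ from each edge of $V$ and $W$, leaving strips $V^-,W^-$ made of unit squares. By \eqref{A},
\begin{equation}\label{buffer}
I(V:W)\le I(V^-:W^-)+K\ell r .
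\end{equation}

The NW operators of $V^-$ and $W^-$ have exponential tails in terms of $\varphi$ and $\pi$. We remove them by a small canonical transformation. Multiply the kernels of $(2\omega)^{\pm1/2}$ by a smooth cutoff equal to $1$ for $|x|\le r/2$ and $0$ for $|x|\ge r$, and call the resulting operators ${\sf w}_\pm$. By eq.~\eqref{kernel} of the Appendix, ${\sf u}_\pm={\sf w}_\pm(2\omega)^{\mp1/2}$ have symbols $1+O(e^{-cr}\bra\p\ket^{-6})$. Let $\Pi$ be the projection onto functions supported in $V^-\cup W^-$, and put
\[
{\sf X}={\sf u}_-\Pi,\qquad{\sf Y}=(\Pi{\sf u}_+{\sf u}_-\Pi)^{-1}\Pi{\sf u}_+,\qquad
{\sf M}={\sf X}+(1-{\sf XY})(1-\Pi),
\]
the inverse being taken on the range of $\Pi$. The quantity $\Tr|\cdot|^{1/2}$ is subadditive, and changes at most by a constant factor under multiplication by operators of bounded norm. Hence
\begin{equation}\label{half}
\Tr|{\sf M}-1|^{1/2}\lesssim\ell^2e^{-cr}.
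\end{equation}
Since ${\sf YX}=\Pi$, we have ${\sf M}\Pi={\sf X}$ and $\Pi{\sf M}^{-1}={\sf Y}$. The coordinates $q'={\sf M}^{-1}q$ therefore satisfy $\Pi q'=(\Pi{\sf w}_+{\sf w}_-\Pi)^{-1}\Pi{\sf w}_+\varphi$, and the momenta conjugate to $\Pi q'$ are $\Pi{\sf w}_-\pi$. The operator $\Pi{\sf w}_+{\sf w}_-\Pi$ does not connect $V^-$ to $W^-$. So the primed variables of each strip involve $\varphi$ and $\pi$ only within distance $r$ of it. Let $\Gamma$ be the unitary operator implementing this change of coordinates, and $\rho'=\Gamma\rho\Gamma^\dagger$. Monotonicity of the mutual information and \eqref{Ist} give
\begin{equation}\label{primed}
I_{\rho'}(V^-:W^-)\lesssim\ell .
\end{equation}

Next we show that $\rho'$ is close to $\rho$. Let $\nu_n$ be the singular values of ${\sf M}-1$, and ${\sf M}_n-1$ the partial sums of its singular value decomposition. Then ${\sf M}$ is the product of the maps ${\sf M}_{n-1}^{-1}{\sf M}_n$, each of which differs from $1$ by an operator of rank one and norm $O(\nu_n)$. The corresponding unitary $\Gamma_n$ acts on two modes, with a quadratic generator whose coefficients are $O(\nu_n)$. If $N$ is the number operator of these modes, $\|(\Gamma_n-1)(N+1)^{-1}\|\lesssim\nu_n$. Interpolating with $\|\Gamma_n-1\|\le2$ gives $\|(\Gamma_n-1)(N+1)^{-1/2}\|\lesssim\nu_n^{1/2}$. By \eqref{n1}, $\bra N\ket\lesssim1$. With \eqref{half}, it follows that
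\begin{equation}\label{close}
\|\rho'-\rho\|_1\le2\sum_n\|(\Gamma_n-1)\rho^{1/2}\|_2\lesssim\ell^2e^{-cr}.
\end{equation}

To compare the two mutual informations we pass to finite dimension. In each unit square of $V^-\cup W^-$ use the dressed modes of section \ref{dress}, and discard those with $k_i>k_1$. As in \eqref{square}, their total entropy in $\rho$ is $O(\ell^2k_1^{-\theta/32})$. For each of the remaining $O(\ell^2k_1^2)$ oscillators, write the occupation number as ${\cal D}n'+n''$ with $0\le n''<{\cal D}$. This splits its Hilbert space into two tensor factors. We discard the factor labelled by $n'$, whose entropy in $\rho$ is at most $\eta(K/{\cal D})$.

Choose $k_1$, and then $\cal D$, as large fixed powers of $\ell$. All the discarded factors together then have entropy $O(1)$ in $\rho$, and what is left has $\ln\dim\lesssim\ell^K$. On these finite dimensional factors we use Fannes' inequality, $|S(\tau)-S(\tau')|\le\|\tau-\tau'\|_1\ln\dim+\ln2$. Discarding can only lower $I_{\rho'}$, so \eqref{close} gives
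\[
I(V^-:W^-)\le I_{\rho'}(V^-:W^-)+K+K\ell^Ke^{-cr}.
\]
The constants here do not depend on $K_0$, so the last term is bounded when $K_0$ is large. Together with \eqref{buffer} and \eqref{primed}, this proves \eqref{goal} and completes the proof of the theorem.

The volume law is not special to rectangles. A convex region can be cut into $O(\sqrt\ell)$ rectangles and a boundary layer of thickness $O(\sqrt\ell)$. Subadditivity, \eqref{A} and \eqref{B} then give $0\le S(P)-s|P|\lesssim\ell^{3/2}\ln\ell$.

\subsection{One dimensional case}\label{oned}

On a circle of length $\ell$ no dressing is needed. The infrared bound now gives $\|G\|_r\lesssim1$ for every finite $r$, so $\|G^3\|_1\lesssim1$. The argument of section \ref{twopt} yields $m_1^2=O(1)$ and $\|G-C_\Lambda\|_\infty\lesssim1$, and then \eqref{SD} gives $|F|\lesssim\ln(2/[z])$. The kernels in eq.~\eqref{AB} obey $|A_i|\lesssim k_i^{-1}(1+k_i|x|)^{-2}e^{-c|x|}$ and $|B_i|\lesssim(1+k_i|z|)^{-3}e^{-c|z|}$. Applying them to $F$ itself, we obtain $n_i\lesssim k_i^{-3/2}$.

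There are only $k$ wavelets of scale $k$ per unit length, so the one-mode entropies are summable, with a tail that decays as a power. The normalized indicator of a dyadic interval $Q$ has Haar coefficients at most $(k|Q|)^{1/2}$, and hence occupation $O(|Q|)$. Thus $S(Q)\lesssim|Q|\ln(2/|Q|)$, which gives \eqref{A} with a one dimensional integral. The remaining steps apply with $U=1$ and $\ln Z(1)\lesssim1$. They give $K^{-1}\le s\le K$ and, for every interval $P$,
\begin{equation}
0\le S(P)-s|P|\le K\ln\ell .
\end{equation}

\section{Conclusions}

The entropy defined by NW localization is UV finite and extensive for the $\phi^4$ theory in the symmetric phase, in two and three spacetime dimensions. Its density is the thermodynamic one, and so does not depend on the mass $m$ used to define the NW operators. In four spacetime dimensions the continuum limits of the lattice $\phi^4$ model are Gaussian \cite{adc}, so the cases treated here are those in which this model has an interacting limit.

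The finiteness found in \cite{ccp} thus holds more generally than its original explanation suggests. It needs neither a product vacuum nor a finite density of particles. In $2+1$ dimensions that density diverges by \eqref{Cc}, and so does the entropy density $\int\eta(n(\p))\,d^2p/(2\pi)^2$ of an ideal gas with the same occupation numbers. The true entropy is finite because of the four-particle correlations \eqref{four}.

Some questions remain open. We have bounded $S(P)$ uniformly in the cutoff, but have not shown that it converges as $\ep\to0$. The error in \eqref{B} involves the side of the whole torus and a logarithm. We expect that it can be replaced by a multiple of the perimeter of $P$, but have not proved this. Finally, the hypothesis \eqref{chi} excludes the critical point and the broken phase, where the skeleton inequalities would have to be replaced by a local estimate.

\appendix
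\section{Kernel estimates}

Consider the symbols $1$, $\omega^{\pm1/2}$, $\Omega^{-1/2}$ and $\ep\coth\ep E$, of orders $\alpha=0,\pm\frac12,-\frac12,-1$, multiplied by $e^{-E|t|}$. They are periodic in $\p$. With ${\rm Re}\,\p$ in the Brillouin zone, they are analytic for $|{\rm Im}\,\p|<c\bra{\rm Re}\,\p\ket$, because there ${\rm Re}\,w^2$ and $|w^2|$ are both comparable to $\bra\p\ket^2$. In that domain they are $O(\bra\p\ket^\alpha e^{-c\bra\p\ket|t|})$, uniformly in $\ep$. Shift the contour by a fixed imaginary vector, and decompose into dyadic shells $\bra\p\ket\sim\kappa$. By Cauchy's estimates and integration by parts, a shell contributes $O(\kappa^{2+\alpha+n}(1+\kappa|z|)^{-N}e^{-c|z|})$ to the $n$-th lattice derivative of the kernel ${\cal K}$, for any $N$. Summing over $\kappa\lesssim1/\ep$,
\begin{equation}\label{kernel}
|\nabla_x^n{\cal K}(t,x)|\le K_n\,(|z|+\ep)^{-2-\alpha-n}e^{-c|z|}.
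\end{equation}
The bound on $h_i$ in \eqref{gsum} follows with $\alpha=-\frac12$. One uses $n=0$ near the support of $e_i$, and $n=1$ with the vanishing mean of $e_i$ away from it. For $k_i=1$ the exponential factor suffices.

\medskip\noindent{\it The error in \eqref{ni}.}
Let $\bar e_i$ be the autocorrelation of a wavelet $e_i$. It is even, has mean zero, is bounded by $1$, and is supported in $|x|\le2/k_i$. For an even function $u$,
\[
2(e_i,{\cal N}[u]e_i)=\int dx\,A_i(x)\,u(0,x)-\int dz\,B_i(z)\,u(z),
\]
with $A_i=\ep\coth(\ep E)\,\bar e_i$ and $B_i=e^{-E|t|}\bar e_i$. Away from the support we use \eqref{kernel} with $n=2$. Near it we use $n=0$ for $A_i$. For $B_i$ we use instead that $e^{-E|t|}$, $t\in\ep\mathbb Z$, is the hitting distribution of a killed random walk, and so does not increase the supremum norm. The result is
\begin{equation}\label{AB}
|A_i(x)|\lesssim\frac{e^{-c|x|}}{k_i(1+k_i|x|)^3},\qquad
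|B_i(z)|\lesssim\frac{e^{-c|z|}}{(1+k_i|z|)^4}.
\end{equation}
This also holds for the indicators of unit squares. For $u=F-F_0$, eq.~\eqref{FF0} shows that the region $|z|\le\frac12$ contributes $O(k_i^{-5/2})$ and the rest $O(k_i^{-4})$.

\medskip\noindent{\it The sum in \eqref{gsum}.}
For $t,t'>0$ let $\varrho=t+t'+|x-x'|\ge\ep$. For each $j$, one of $|z-z_j|$, $|z'-z_j|$ is at least $\varrho/4$. The decay of the other factor is summable over the centres at a given scale, so
\[
\sum_{j:\,k_j=\kappa}(1+\kappa|z-z_j|)^{1/4}\,|h_j(z)h_j(z')|\lesssim\kappa\,(1+\kappa\varrho)^{-9/4}.
\]
Now use $\min(k_i,k_j)|x_i-x_j|\le k_i|z-z_i|+k_j|z-z_j|$ and sum over $\kappa$:
\[
\sum_jD(i,j)^{1/4}|h_j(z)h_j(z')|\lesssim\frac{(k_i\varrho)^{1/4}+(k_i\varrho)^{-1/4}}\varrho\,(1+k_i|z-z_i|)^{1/4}.
\]
Write $g_{iJ}^2$ as a double integral. The sums over $j_2$ and $j_3$ each give $C(t+t',x-x')\lesssim1/\varrho$. After translating by $z_i$ and rescaling by $k_i$, the sum in \eqref{gsum} is at most a constant times
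\[
k_i^{-2}\iint_{t,t'>0}dz\,dz'\;\frac{\varrho^{-11/4}+\varrho^{-13/4}}{(1+|z|)^{9/4}(1+|z'|)^{5/2}} .
\]
The part $\varrho\le1$ is bounded, because $\varrho$ controls the four variables $t,t',x-x'$ and $13/4<4$. The part $\varrho>1$ is bounded by Young's inequality after the reflection $t'\to-t'$, since all three factors then belong to $L^{3/2}(\mathbb R^3)$.

\medskip\noindent{\it The bounds \eqref{fH}.}
If $\cal K$ is the kernel of $\sqrt{2\omega}$, then
\[
\sqrt{2\omega}\,e_i=\sqrt{2\omega({\bf0})}\,e_i+\int dx'\,{\cal K}(x')\,d_{x'},\qquad d_{x'}=e_i(\cdot-x')-e_i,
\]
and $|{\cal K}(x')|\lesssim|x'|^{-5/2}$. For $k_i|x'|\le1$, the function $d_{x'}$ is bounded by $2k_i$ and supported in $O(1)$ rectangles with sides $O(|x'|)$ and $O(1/k_i)$. On each rectangle we use $|x|^{-1}\le|x_1|^{-1/4}|x_2|^{-3/4}$, with $x_1$ along the short side. For $k_i|x'|>1$ we bound the two terms of $d_{x'}$ separately. With \eqref{GC}, this gives
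\[
\|d_{x'}\|_1\lesssim k_i^{-1}\min(1,k_i|x'|),\qquad
\sup_t\big\|G(t,\cdot)*|d_{x'}|\big\|_\infty\lesssim\min(1,k_i|x'|)^{3/4}.
\]
Integrating against $|x'|^{-5/2}$ produces a factor $k_i^{1/2}$ in each case, which proves \eqref{fH}.

\end{document}
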